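\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\bE}{\mathbf E}
\newcommand{\ba}{\mathbf a}
\newcommand{\one}{\mathbf 1}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fT}{\mathfrak T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\tO}{\widetilde O}

\title[The bias of consecutive sums of two squares]{Conditional and unconditional proofs of the bias for consecutive sums of two squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
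David, Devin, Nam and Schlitt conjectured that consecutive sums of two squares avoid repeating a residue class, with a bias of relative size $\sqrt{\log\log x/\log x}$. We deduce their full expansion from a uniform Hardy--Littlewood conjecture with one secondary term, and we determine the bias for every modulus and for patterns of every length. Unconditionally, we prove that the predicted bias, with the same constants, is carried by the consecutive pairs whose gap is caused by the primes up to $x^{1/(\log\log x)^4}$, counted with a multiplicity. The unconditional form of the conjecture remains open.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the way in which neighbouring sums of two squares fall into residue classes. Lemke Oliver and Soundararajan \cite{LOS} discovered that consecutive primes tend not to repeat a class, and explained this heuristically by the Hardy--Littlewood conjecture. David, Devin, Nam and Schlitt \cite{DDNS} found the same effect for sums of two squares, and conjectured an asymptotic expansion for it.

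The rigorous results in the literature do not reach this bias. Following Gallagher \cite{Gal}, Freiberg, Kurlberg and Rosenzweig \cite{FKR} deduced Poisson spacings from a Hardy--Littlewood conjecture for sums of two squares. Kimmel and Kuperberg \cite{KK1,KK2} showed that admissible patterns of three classes occur infinitely often, and obtained positive density for certain patterns made of two constant runs. As for the Hardy--Littlewood conjecture itself, Walsh \cite{Wal} indicates that the recent methods for binary correlations should settle the case of two shifts. For three or more fixed shifts no asymptotic is known; see \cite{Fre}.

Let $\bE=\{E_1<E_2<\cdots\}$ be the set of positive sums of two squares. Its counting function is
\begin{equation}\label{landau}
\sum_{n\le x}\one_{\bE}(n)=\frac{Kx}{\sqrt{\log x}}\Big(1+\frac{c_1}{\log x}+O\Big(\frac1{(\log x)^2}\Big)\Big),
\end{equation}
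where $K=2^{-1/2}\prod_{p\equiv3\,(4)}(1-p^{-2})^{-1/2}$ and $c_1=0.5819\ldots$. For a modulus $q$ and classes $\ba=(a_1,\dots,a_r)$, put
\[
N(x;q,\ba)=\#\{E_n\le x: E_{n+i-1}\equiv a_i \ (\mathrm{mod}\ q)\text{ for }1\le i\le r\}.
\]
For a prime $q\equiv1\pmod 4$, the main conjecture \cite[Conjecture 1.1]{DDNS} states that for every $J\ge1$
\begin{equation}\label{DDNS}
N(x;q,(a,b))=\frac{Kx}{q^2\sqrt{\log x}}\Big(1+\frac{\beta_J(a,b;x)+O((\log\log x)^{-J-1/2})}{\sqrt{\log x}}\Big),
\end{equation}
where
\[
\beta_J(a,b;x)=(1-q\one_{a\equiv b})\Big(\frac{\sqrt2}{\pi}\sqrt{\log\log x}-\sum_{j=1}^J\frac{C_j}{q-1}(\log\log x)^{\frac12-j}\Big)+C_{a,b}.
\]
The $C_j$ depend only on $q$. The $C_{a,b}$ are explicit combinations of Dirichlet $L$-values defined in \cite{DDNS}, and we set $C_{a,a}=0$.

For a general modulus, let $\sigma_a$ be the local density of $\bE$ in the class $a$, defined in Section \ref{s2}. It equals $1/q$ when $q\equiv1\pmod4$ is prime. Our first result assumes Conjecture \ref{HL}, a form of the Hardy--Littlewood conjecture with one secondary term, for up to $6\log\log x$ shifts.

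\begin{theorem}\label{thmA}
Assume Conjecture \ref{HL}. Fix $q\ge1$, $r\ge2$ and $\ba$ with every $\sigma_{a_i}>0$. Then
\begin{multline*}
N(x;q,\ba)=\sigma_{a_1}\cdots\sigma_{a_r}\frac{Kx}{\sqrt{\log x}}\\
\times\Big(1+\frac{\sqrt2}{\pi}\sum_{i=1}^{r-1}\Big(1-\frac{\one_{a_i\equiv a_{i+1}}}{\sigma_{a_i}}\Big)\sqrt{\frac{\log\log x}{\log x}}+O\Big(\frac1{\sqrt{\log x}}\Big)\Big).
\end{multline*}
\end{theorem}

The proof gives the sharper formula \eqref{sharp}, whose error is smaller than the bias by a power of $\log x$. That formula has the following consequence.

\begin{corollary}\label{corB}
Assume Conjecture \ref{HL}, and let $q\equiv1\pmod4$ be prime. Then \eqref{DDNS} holds for every $J$. For every $r\ge2$, the count $N(x;q,\ba)$ equals
\begin{multline*}
\frac{Kx}{q^r\sqrt{\log x}}+\frac{Kx}{q^r\log x}\Big(\sum_{i=1}^{r-1}\beta_1(a_i,a_{i+1};x)\\
+\frac{\sqrt2}{\pi\sqrt{\log\log x}}\sum_{i+1<j}\frac{1-q\one_{a_i\equiv a_j}}{j-i-1}+O\big((\log\log x)^{-3/2}\big)\Big).
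\end{multline*}
\end{corollary}

The second formula is \cite[Conjecture 1.4]{DDNS} with one correction: the last sum has the coefficient $\sqrt2/\pi$, where that conjecture has $\sqrt2/\sqrt\pi$.

Our second result needs no hypothesis. Put $z=x^{1/(\log\log x)^4}$. Call the pair $E_n,E_{n+1}$ \emph{explained} if each integer strictly between them fails to be a sum of two squares in $\Z_p$ for some $p\le z$. Let $V(z)\asymp(\log z)^{-1/2}$ be the density of the integers with no such failure, and for $n\in\bE$ let
\[
w(n)=\prod_{p>z,\ p\equiv1\,(4)}(v_p(n)+1),\qquad W(n)=\frac{K\,w(n)}{2V(z)\sqrt{\log x}}.
\]
So $w(n)$ is the contribution of the large primes to the number of representations of $n$, and the normalization gives $W$ mean $1+o(1)$ on $\bE\cap[1,x]$. Let $N^*(x)$ be the sum of $W(E_n)W(E_{n+1})$ over the explained pairs with $E_n\le x$. Let $N^*(x;q,(a,b))$ be the part of this sum with $E_n\equiv a$ and $E_{n+1}\equiv b$ modulo $q$. Neither the family nor the weight depends on $q$.

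\begin{theorem}\label{thmC}
We have $N^*(x)\asymp x(\log x)^{-1/2}(\log\log x)^{-2}$. For every $q$, and all $a,b$ with $\sigma_a\sigma_b>0$,
\[
N^*(x;q,(a,b))=\sigma_a\sigma_b\Big(N^*(x)+\frac{Kx}{\log x}\Big(\frac{\sqrt2}{\pi}\Big(1-\frac{\one_{a\equiv b}}{\sigma_a}\Big)\sqrt{\log\log x}+O(1)\Big)\Big).
\]
If $q\equiv1\pmod4$ is prime, then
\[
N^*(x;q,(a,b))-\frac{N^*(x)}{q^2}=\frac{Kx}{q^2\log x}\big(\beta_1(a,b;x)+o(1)\big).
\]
\end{theorem}

The right side of the last formula is the excess that \eqref{DDNS} predicts for all consecutive pairs together, including the constant $C_{a,b}$. This falls short of an unconditional proof of \eqref{DDNS}. We cannot show that the unexplained pairs are unbiased, since they involve correlations of three or more sums of two squares, and we do not remove the weight.

Both theorems rest on Proposition \ref{main}, which evaluates the whole inclusion--exclusion sum of singular series. The heuristic of \cite{DDNS} discards the sets with more than two elements one size at a time, with no uniformity in the size. We treat all sizes at once by writing the sum as the expectation of a product of stochastic matrices. The passage to a random sieve follows Banks, Ford and Tao \cite{BFT}. The moment bound follows Montgomery and Vaughan \cite{MV86}, as do \cite{MS} and \cite[Section 6]{DDNS}. The bisection of iterated sums is a standard device from the theory of rough paths \cite{Lyo}. Sieving a shifted convolution of representation numbers, as we do for Theorem \ref{thmC}, goes back to Hooley \cite{Hoo}.

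Section \ref{s2} contains the local facts that we need, and Section \ref{s3} states the hypothesis. We evaluate the sums of singular series in Section \ref{s4}. Theorem \ref{thmA} and Corollary \ref{corB} are proved in Section \ref{s5}, and Theorem \ref{thmC} in Section \ref{s6}. Implied constants may depend on $q$, $r$ and any other fixed parameter.

\section{Local sums of two squares in residue classes}\label{s2}

Let $S_p$ be the set of sums of two squares in $\Z_p$, and let $s_p$ be its measure. The nonzero elements of $S_p$ are as follows.
\begin{itemize}
\item For $p\equiv1\pmod4$, they are all the nonzero elements, and $s_p=1$.
\item For $p\equiv3\pmod4$, they are those of even valuation, and $s_p=(1+1/p)^{-1}$.
\item For $p=2$, they are those whose odd part is $1$ modulo $4$, and $s_2=1/2$.
\end{itemize}
Let $\xi$ be a uniformly random element of $\widehat\Z=\prod_p\Z_p$. For $y\ge2q$ define
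\[
\bE_y=\{n\in\widehat\Z:n\in S_p\text{ for all }p\le y\},\qquad V(y)=\prod_{p\le y}s_p\asymp(\log y)^{-1/2},
\]
\[
\Lambda_y(n)=\frac{\one_{\bE_y}(n)}{V(y)},\qquad \Lambda_{y,a}(n)=\Lambda_y(n)\one_{n\equiv a\,(q)},\qquad \sigma_a=\E\,\Lambda_{y,a}(\xi).
\]
The $\sigma_a$ do not depend on $y$, and their sum is $1$. Since $S_p\setminus\{0\}$ is open, a class with $\sigma_a=0$ contains no positive integer of $\bE_y$. From now on we use only the set $\mathcal A$ of classes with $\sigma_a>0$.

The function $\Lambda_{y,a}$ is a product of bounded local factors. If $j>v_p(q)$, then the factor at $p$ agrees with a bounded function of period $p^{j-1}$ outside a set of measure at most $4p^{-j}$. Its Fourier coefficients at fractions of exact denominator $p^j$ are therefore $O(p^{-j})$. Hence, for some $C=C(q)$ and all reduced fractions $b/d$,
\begin{equation}\label{fourier}
|\widehat{\Lambda_{y,a}}(b/d)|\le C^{\omega(d)}/d,
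\end{equation}
and the coefficient vanishes if $d$ has a prime factor larger than $y$.

\begin{lemma}\label{moments}
Let $\mathcal I$ be an interval of integers. For every fixed even $m$,
\[
\E\Big|\sum_{t\in\mathcal I}(\Lambda_{y,a}(\xi+t)-\sigma_a)\Big|^m\ll|\mathcal I|^{m/2}(\log y)^{O(1)}.
\]
If $2\le|\mathcal I|\le y$, then $\sum_{t\in\mathcal I}\Lambda_y(\xi+t)\ll|\mathcal I|(\log y/\log|\mathcal I|)^{1/2}$ for every $\xi$.
\end{lemma}

\begin{proof}
We use the inequality of Montgomery and Vaughan \cite{MV84}, in the form quoted in \cite[Lemma 6.3]{DDNS}. If $\alpha_i$ runs over the reduced fractions modulo $1$ with denominator $d_i$, then
\[
\Big|\sum_{\alpha_1+\dots+\alpha_m\in\Z}\prod_iG_i(\alpha_i)\Big|\le\frac1{[d_1,\dots,d_m]}\prod_i\Big(d_i\sum_{\alpha_i}|G_i(\alpha_i)|^2\Big)^{1/2}.
\]
By bounded convergence, we may replace $\Lambda_{y,a}$ by its average over the classes modulo a high power of $\prod_{p\le y}p$. The Fourier series is then finite. Apply the inequality with $d_i>1$ and $G_i(\alpha)=\widehat{\Lambda_{y,a}}(\alpha)\sum_{t\in\mathcal I}e(\alpha t)$, where $e(\theta)=e^{2\pi i\theta}$. By \eqref{fourier} and the bound $\sum_{0<b<d}\min(|\mathcal I|,\|b/d\|^{-1})^2\ll d|\mathcal I|$, the moment is
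\[
\ll|\mathcal I|^{m/2}\sum_{d_1,\dots,d_m}\frac{\prod_iC^{\omega(d_i)}}{[d_1,\dots,d_m]}\le|\mathcal I|^{m/2}\prod_{p\le y}\Big(1+C^m\sum_{j\ge1}\frac{(j+1)^m}{p^j}\Big),
\]
where the $d_i$ have no prime factor above $y$. This proves the first claim.

For the second, let $d$ be a squarefree product of primes $3$ modulo $4$. The number of $t\in\mathcal I$ with $v_p(\xi+t)=1$ for all $p\mid d$ is $|\mathcal I|\phi(d)/d^2+O(d)$. Selberg's sieve then leaves $O(|\mathcal I|/\sqrt{\log|\mathcal I|})$ values of $t$ with $\xi+t\in\bE_y$.
\end{proof}

\section{The Hardy--Littlewood conjecture with a secondary term}\label{s3}

Let $m_p$ be the mean of $v_p$ on $S_p$, and put $\ell_y(n)=\sum_{p\le y}(v_p(n)-m_p)\log p$. For a set $\cH$ of $k$ integers define
\begin{align*}
\fS_y(\cH;a)&=\E\Big[\one_{\xi\equiv a\,(q)}\prod_{h\in\cH}\Lambda_y(\xi+h)\Big],\\
\fT_y(\cH;a)&=\frac12\,\E\Big[\one_{\xi\equiv a\,(q)}\prod_{h\in\cH}\Lambda_y(\xi+h)\sum_{h'\in\cH}\ell_y(\xi+h')\Big].
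\end{align*}
Suppose that $y$ exceeds $2k^2$ and the diameter of $\cH$. A prime $p>y$ with $p\equiv1\pmod4$ contributes nothing to these quantities. If $p\equiv3\pmod 4$, its Euler factor is $s_p^{-k}(1-k(1-s_p))=1+O(k^2/p^2)$. Moreover, both $m_p$ and the mean of $v_p(\xi+h)$ given $\xi+\cH\subset S_p$ are $O(p^{-2})$. So the limits $\fS(\cH;a)$ and $\fT(\cH;a)$ as $y\to\infty$ exist, and
\begin{equation}\label{trunc}
\fS-\fS_y\ll\frac{k^2}y\fS_y,\qquad\fT-\fT_y\ll\frac{k^2}y(\fS_y+|\fT_y|).
\end{equation}
The sum $\fS(\cH)=\sum_a\fS(\cH;a)$ is the singular series of \cite{FKR}. Let
\[
\rho(t)=\frac K{\sqrt{\log t}}\Big(1+\frac{c_1-1/2}{\log t}\Big)
\]
be the density that corresponds to \eqref{landau}.

\begin{conjecture}\label{HL}
For every $q$ there is $0<\eta<1/2$ such that, uniformly for all classes $a$ and all $\cH\subset[0,\log x]$ with $1\le k=|\cH|\le6\log\log x$,
\begin{multline*}
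\sum_{\substack{x<n\le2x\\ n\equiv a\,(q)}}\prod_{h\in\cH}\one_\bE(n+h)=\int_x^{2x}\rho(t)^k\Big(\fS(\cH;a)+\frac{\fT(\cH;a)}{\log t}\Big)dt\\
+O\Big(\frac{(1+\fS(\cH))\,x\rho(x)^k}{(\log x)^{1+\eta}}\Big).
\end{multline*}
\end{conjecture}

The term $\fT$ has a simple heuristic origin. An integer $n\in\bE_y$ with $y$-smooth part $s$ should lie in $\bE$ with probability proportional to
\[
\frac1{\sqrt{\log(n/s)}}\approx\frac1{\sqrt{\log n}}\Big(1+\frac{\log s}{2\log n}\Big).
\]
The idea of correcting the singular series for valuations is due to Freiberg \cite{Fre}, who proposes an expansion to all orders for fixed $\cH$. A range of $k$ of this kind, for primes, appears in the work of Kuperberg \cite{Kup}.

When $k=1$, the secondary term agrees with \cite[Theorem 2.4]{DDNS}. When $k\ge2$ it differs from that of \cite[Conjecture 3.3]{DDNS}, and it has to. Indeed, $n,n+2\in\bE$ if and only if $n$ is even and $n/2,n/2+1\in\bE$. So the relative secondary terms for $\{0,2\}$ and $\{0,1\}$ differ by $\log2/\log x$.

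The following example shows why we ask for a relative error below $1/\log x$, and hence need $\fT$. Conditioning a Poisson variable of mean $\lambda$ to be even changes its factorial moments by a factor $1+O(e^{-2\lambda})$, but it nearly doubles the probability $e^{-\lambda}$ of the value $0$. When $e^{-2\lambda}=1/\log x$, this change is as large as the term $C_{a,b}/\sqrt{\log x}$ in \eqref{DDNS}.

\section{Sums of singular series}\label{s4}

This section is unconditional. Fix $0<\eta<1/2$ and $\ba\in\mathcal A^r$. Let $\delta>0$ be small, put $L=\log(1/\delta)$, and let $T$ be an integer with
\begin{equation}\label{T}
\delta T=(1+\eta)L+O(1).
\end{equation}
We write $F\lesssim G$, or $F=\tO(G)$, to mean $F\ll L^{O(1)}G$. For a function $\Phi$ on finite sets of integers, put
\[
\cD_m[\Phi]=\delta^{r-1+m}\sum_{\substack{0=t_1<\dots<t_r\le T\\ t_i\equiv a_i-a_1\,(q)}}\ \sum_{\substack{\mathcal T\subset[0,t_r]\setminus\{t_1,\dots,t_r\}\\|\mathcal T|=m}}\Phi(\{t_1,\dots,t_r\}\cup\mathcal T).
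\]
The main term will be expressed through
\[
\fS_{b,c}(h)=\one_{h\equiv c-b\,(q)}\fS(\{0,h\};b),\qquad \gamma_b(a)=\frac{\one_{a=b}}{\sigma_a}-1,
\]
\[
\Psi_{a,a'}(h)=\sum_{b,c\in\mathcal A}\fS_{b,c}(h)\gamma_b(a)\gamma_c(a'),\qquad B_j(h)=\binom{h-1}j\delta^j(1-\delta)^{h-1-j}.
\]
Set $\Delta_j(a,a';\delta)=\sum_{h\ge1}B_j(h)\Psi_{a,a'}(h)$ and
\begin{equation}\label{P}
P(\ba;\delta)=\sigma_{a_1}\cdots\sigma_{a_r}\Big(1+\delta\sum_{1\le i<j\le r}\Delta_{j-i-1}(a_i,a_j;\delta)\Big).
\end{equation}
We have
\begin{equation}\label{zero}
\sum_a\sigma_a\gamma_b(a)=\sum_b\sigma_b\gamma_b(a)=0,
\end{equation}
and in particular $\sum_\ba P(\ba;\delta)=1$.

\begin{proposition}\label{main}
For every $m_0\ge9L$ we have
\begin{align}
\sum_{m\le m_0}(-1)^m\cD_m[\fS(\cdot\,;a_1)]&=P(\ba;\delta)+\tO(\delta^{1+\eta}),\label{a}\\
\sum_{m\le m_0}(-1)^m\cD_m[\fT(\cdot\,;a_1)]&\lesssim1,\label{b}\\
\sum_{m\ge0}\cD_m[1+\fS(\cdot)]&\lesssim\delta^{-1-\eta}.\label{c}
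\end{align}
\end{proposition}

The proof occupies the next three subsections.

\subsection{Passing to a random set}
Take $y=\delta^{-6}$, and abbreviate
\[
\Lambda(t)=\Lambda_y(\xi+t),\qquad\Lambda_a(t)=\Lambda_{y,a}(\xi+t),\qquad f_a(t)=\Lambda_a(t)-\sigma_a,\qquad\ell(t)=\ell_y(\xi+t).
\]
Then $\Lambda(t)\ll\sqrt L$ and $\E\,\ell(t)^2\ll L^2$. Let $X=\delta\sum_{t=1}^T\Lambda(t)$. By Lemma \ref{moments}, we always have $X\ll L$, and $|X-\delta T|\le1$ outside an event whose probability is smaller than any fixed power of $\delta$. Hence
\begin{equation}\label{exp}
\E\,e^{uX}\ll\delta^{-u(1+\eta)}\qquad\text{for every fixed real }u.
\end{equation}
For $u\in\{1,2\}$, summing over $\mathcal T$ inside the expectation gives
\begin{align*}
\sum_mu^m\cD_m\Big[\sum_a\fS_y(\cdot\,;a)\Big]&\lesssim\E\,e^{uX}\lesssim\delta^{-u(1+\eta)},\\
\sum_mu^m\cD_m\big[|\fT_y(\cdot\,;a_1)|\big]&\lesssim\E\Big[e^{uX}\sum_{t=0}^T|\ell(t)|\Big]\lesssim\delta^{-1-u(1+\eta)}.
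\end{align*}
Also $\sum_m\cD_m[1]\lesssim(1+\delta)^T$. With \eqref{trunc}, this proves \eqref{c}.

Every set that occurs has $k^2/y\lesssim\delta^4$. So the bounds with $u=1$ let us replace $\fS,\fT$ by $\fS_y,\fT_y$ in \eqref{a} and \eqref{b}. Since $2^{-m_0}\le\delta^6$, the bounds with $u=2$ let us extend the sums to all $m$. The total cost is $\tO(\delta^{3/2})$.

In \eqref{b}, the complete alternating sum over $\mathcal T$ for given $t_1,\dots,t_r$ is $\delta^{r-1}/2$ times
\[
\E\Big[\prod_i\Lambda_{a_i}(t_i)\Big(\sum_i\ell(t_i)\prod_u(1-\delta\Lambda(u))-\sum_u\delta\Lambda(u)\ell(u)\prod_{u'\ne u}(1-\delta\Lambda(u'))\Big)\Big].
\]
Here $u$ and $u'$ run over $[0,t_r]\setminus\{t_1,\dots,t_r\}$. This expectation is $\tO(1)$, and $(\delta T)^{r-1}\lesssim1$, so \eqref{b} follows.

The complete sum in \eqref{a} is
\[
Q=\delta^{r-1}\sum_{0=t_1<\dots<t_r\le T}\E\Big[\prod_i\Lambda_{a_i}(t_i)\prod_u(1-\delta\Lambda(u))\Big].
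\]
Given $\xi$, form a random set $\mathcal E$ by including each integer $t$ independently with probability $\delta\Lambda(t)$, and give $t$ the label $\xi+t\bmod q$. By translation invariance, $\delta Q$ is the probability that a given integer is the last of $r$ consecutive elements of $\mathcal E$ with labels $\ba$ and span at most $T$.

We record the last $r-1$ labels by a Markov chain on $\mathcal A^{r-1}$. Matrices act on row vectors, with the $\ell^1$ operator norm, so that stochastic matrices have norm $1$. Let $U_b$ be the matrix of the map $(b_1,\dots,b_{r-1})\mapsto(b_2,\dots,b_{r-1},b)$, and put
\[
U=\sum_b\sigma_bU_b,\qquad A=(1-\delta)I+\delta U,\qquad F_t=\sum_bf_b(t)(U_b-I).
\]
Given $\xi$, the transition matrix at time $t$ is the stochastic matrix
\[
M_t=(1-\delta\Lambda(t))I+\delta\sum_b\Lambda_b(t)U_b=A+\delta F_t.
\]
Let $\varpi$ be the product measure on $\mathcal A^{r-1}$ with marginals $(\sigma_a)$, so that $\varpi U=\varpi A=\varpi$. Put $v(t)=\varpi M_1\cdots M_t$. We write $\langle\mu\rangle$ for the entry of a vector $\mu$ at $(a_1,\dots,a_{r-1})$.

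Given $\xi$, the probability that $[1,T]$ contains fewer than $r-1$ elements of $\mathcal E$ is $\ll(1+X)^re^{-X}$. By \eqref{exp} and translation invariance, it follows that
\begin{equation}\label{Qv}
Q=\E\big[\langle v(t-1)\rangle\Lambda_{a_r}(t)\big]+\tO(\delta^{1+\eta})\qquad(t>T).
\end{equation}

\subsection{The contribution of three or more points}

\begin{lemma}\label{iter}
Fix $j\ge1$. Let $A_0,\dots,A_j\in\{A,I\}$. Let each $F^{(i)}_u$ be a linear combination of the $f_b(u)$ with bounded constant matrix coefficients. For $0<t-s\le2T$, the sum
\[
\cJ(s,t)=\sum_{s<u_1<\dots<u_j\le t}A_0^{u_1-s-1}F^{(1)}_{u_1}A_1^{u_2-u_1-1}\cdots F^{(j)}_{u_j}A_j^{t-u_j}
\]
satisfies $(\E\|\cJ(s,t)\|^m)^{1/m}\lesssim(t-s)^{j/2}$ for every fixed $m\ge1$.
\end{lemma}

\begin{proof}
Let $j=1$. The coefficient of $f_b(u)$ is bounded, and its total variation in $u$ is $O(\delta T)$ because $\|A_i-I\|\le2\delta$. The claim follows from Lemma \ref{moments} by partial summation.

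Let $j\ge2$, and argue by induction on $j$. Write $\cJ_{i,i'}$ for the sum formed from $A_i,F^{(i+1)},\dots,F^{(i')},A_{i'}$. Put $n=\lfloor(s+t)/2\rfloor$. Sorting the terms by the number of $u$'s that are at most $n$ gives
\[
\cJ(s,t)=\cJ(s,n)A_j^{t-n}+A_0^{n-s}\cJ(n,t)+\sum_{0<i<j}\cJ_{0,i}(s,n)\,\cJ_{i,j}(n,t).
\]
By H\"older's inequality and the induction hypothesis, the last sum has $L^m$ norm $\tO((t-s)^{j/2})$. The powers of $A_0$ and $A_j$ have norm $1$, and $\cJ$ vanishes on intervals of length $1$. We may therefore keep bisecting. There are $O(\log T)$ generations, and each contributes $\tO((t-s)^{j/2})$ because $j/2\ge1$.
\end{proof}

Expand $v(t)=\sum_jv_j(t)$ according to the number $j$ of factors $\delta F_u$. Thus $v_0(t)=\varpi$ and $v_j(t)=v_j(t-1)A+\delta v_{j-1}(t-1)F_t$. For $t\le2T$, Lemma \ref{iter} gives $\E\|v_3(t)\|\lesssim\delta^{3/2}$. The remainder $v_*=v-v_0-v_1-v_2-v_3$ satisfies $v_*(0)=0$ and
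\[
v_*(t)=v_*(t-1)M_t+\delta v_3(t-1)F_t.
\]
Since $\|M_t\|=1$ and $\|F_t\|\lesssim1$, we obtain $\E\|v_*(t)\|\lesssim\delta T\cdot\delta^{3/2}\lesssim\delta^{3/2}$. This disposes of all the higher terms at once.

We apply Lemma \ref{iter} once more, to $\cJ(0,2T)-\cJ(0,T)$ with $j=3$, $F^{(3)}_u=f_{a_r}(u)I$ and $A_3=I$. It gives
\[
\E\Big\|\frac1T\sum_{T<t\le2T}v_2(t-1)f_{a_r}(t)\Big\|\lesssim\delta^2T^{1/2}\lesssim\delta^{3/2}.
\]
Now average \eqref{Qv} over $T<t\le2T$, and write $\Lambda_{a_r}=\sigma_{a_r}+f_{a_r}$. The terms with exactly one factor $f_b$ have mean zero. With $\Pi=\sigma_{a_1}\cdots\sigma_{a_r}$, we get
\begin{equation}\label{Q2}
Q=\Pi+\frac1T\sum_{T<t\le2T}\E\big[\langle v_1(t-1)\rangle f_{a_r}(t)+\sigma_{a_r}\langle v_2(t-1)\rangle\big]+\tO(\delta^{1+\eta}).
\end{equation}

\subsection{The contribution of two points}
Put $c_{b,b'}(h)=\E f_b(0)f_{b'}(h)$, which is $\tO(1)$, and $\mu_b=\varpi(U_b-I)$. The expectation in \eqref{Q2} equals
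\begin{equation}\label{two}
\delta\sum_{h,b}c_{b,a_r}(h)\langle\mu_bA^{h-1}\rangle+\sigma_{a_r}\delta^2\sum_{h,h',b,b'}c_{b,b'}(h)\langle\mu_bA^{h-1}(U_{b'}-I)A^{h'}\rangle.
\end{equation}
Here $h\ge1$ and $h'\ge0$, with $h\le t-1$ in the first sum and $h+h'\le t-2$ in the second.

The vector $\mu_b$ has total mass zero, and every such vector is annihilated by any product of $r-1$ of the matrices $U_b$. Expanding the powers of $A$, we see that a bracket containing $n$ factors $A$ is $\ll(1+\delta n)^re^{-\delta n}$. So we may remove the upper limits on $h$ and $h'$ at a cost of $\tO(\delta^{1+\eta})$.

We have $A^{h-1}=\sum_jB_j(h)U^j$. On vectors of mass zero, $\delta\sum_{h'\ge0}A^{h'}=\sum_{i\ge0}U^i$, and hence
\[
(U_{b'}-I)\,\delta\sum_{h'\ge0}A^{h'}=(U_{b'}-U)\sum_{i\ge0}U^i-I.
\]
It remains to follow the densities of these vectors with respect to $\varpi$. The density of $\mu_b$ is $\gamma_b$ evaluated at the last letter. Applying $U$ moves each such factor one place to the left. By \eqref{zero}, the result is zero once a factor leaves the word. Applying $U_{b'}-U$ does the same, and adds a factor $\gamma_{b'}$ at the last letter. Therefore, with $\gamma_b(a_i)=0$ for $i<1$,
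\begin{align*}
\sigma_{a_r}\langle\mu_bU^j(U_{b'}-U)U^i\rangle&=\Pi\,\gamma_b(a_{r-2-i-j})\gamma_{b'}(a_{r-1-i}),\\
(\one_{b'=a_r}-\sigma_{a_r})\langle\mu_bU^j\rangle&=\Pi\,\gamma_b(a_{r-1-j})\gamma_{b'}(a_r).
\end{align*}
The second line combines the first sum in \eqref{two} with the term $-I$. Together the two lines account once for each pair of positions at distance $j+1$. So \eqref{two} is
\[
\delta\,\Pi\sum_{1\le i<j\le r}\sum_{h\ge1}B_{j-i-1}(h)\sum_{b,b'}c_{b,b'}(h)\gamma_b(a_i)\gamma_{b'}(a_j)+\tO(\delta^{1+\eta}).
\]
For $h<y$, \eqref{trunc} gives $c_{b,b'}(h)=\fS_{b,b'}(h)-\sigma_b\sigma_{b'}+\tO(1/y)$. The constant $\sigma_b\sigma_{b'}$ drops out by \eqref{zero}. The terms with $h\ge y$ are negligible, since $\fS(\{0,h\})\ll\log 2h$. Thus $Q=P(\ba;\delta)+\tO(\delta^{1+\eta})$, and Proposition \ref{main} is proved. \qed

\subsection{Evaluation of the main term}

\begin{proposition}\label{pairs}
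Let $\varphi$ be smooth on $[0,\infty)$, with $\varphi(u),\varphi'(u),\varphi''(u)\ll e^{-u/2}$. Then
\[
\sum_{h\ge1}\Psi_{a,a'}(h)\varphi(\delta h)=\varphi(0)\Big(1-\frac{\one_{a=a'}}{\sigma_a}\Big)\frac{2\sqrt L}{\pi K}+O(1).
\]
In particular $\Delta_0(a,a';\delta)=(1-\one_{a=a'}/\sigma_a)\frac{2\sqrt L}{\pi K}+O(1)$, and $\Delta_j\ll1$ for each fixed $j\ge1$.
\end{proposition}

\begin{proof}
Let $\mathcal N$ be the set of positive integers composed of primes $p\equiv3\pmod4$ with $p\nmid q$. Let $\kappa_q=\prod(1-p^{-2})$, the product being over those primes. Their Euler factors in $\fS(\{0,h\})$ were computed by Connors and Keating \cite{CK}, and give
\[
\fS_{b,c}(h)=\kappa_q\,G(h)\sum_{d\mid h,\ d\in\mathcal N}\frac1d.
\]
Here $G$ is the product of the local factors at the primes dividing $2q$. It is a correlation of two bounded functions on $\prod_{p\mid2q}\Z_p$, so it is continuous. As in \eqref{fourier}, $\widehat G(\alpha)\ll m^{-2}$ when $\alpha$ has denominator $m$, and only $m\mid(2q)^\infty$ occur. Also
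\[
\widehat G(0)=\sigma_b\sigma_c,\qquad G(0)=\one_{b=c}\,\sigma_b\prod_{p\mid2q}s_p^{-1}.
\]

Let $0<\varepsilon\le1$ and $\theta\notin\Z$. The Euler--Maclaurin formula and summation by parts give
\begin{align*}
\sum_{n\ge1}\varphi(\varepsilon n)&=\frac1\varepsilon\int_0^\infty\varphi-\frac{\varphi(0)}2+O(\varepsilon),\\
\sum_{n\ge1}\varphi(\varepsilon n)e(\theta n)&=\frac{\varphi(0)}2(-1+i\cot\pi\theta)+O\Big(\frac1{\|\theta\|}\min\Big(1,\frac\varepsilon{\|\theta\|}\Big)\Big).
\end{align*}
The last error is $O(\varepsilon^{1/4}\|\theta\|^{-5/4})$. The sum $\sum_{\alpha\ne0}|\widehat G(\alpha)|\,\|d\alpha\|^{-5/4}$ is bounded uniformly for $d\in\mathcal N$. Hence, for $d\in\mathcal N$ with $d\le1/\delta$,
\begin{equation}\label{Ud}
\sum_{n\ge1}G(dn)\varphi(\delta dn)-\frac{\sigma_b\sigma_c}{\delta d}\int_0^\infty\varphi=\frac{\varphi(0)}2\big(\psi(d)-G(0)\big)+O\big((\delta d)^{1/4}\big),
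\end{equation}
where $\psi(d)=i\sum_{\alpha\ne0}\widehat G(\alpha)\cot(\pi d\alpha)$. For $d>1/\delta$ the left side is $O(1/(\delta d))$.

Multiplication by a unit congruent to $1$ modulo $4q$ preserves each $S_p$ and each class modulo $q$, so it preserves $G$. Thus $\psi$ is an odd function on $(\Z/4q\Z)^*$, and is a combination of nonprincipal characters $\chi$ modulo $4q$. For such a $\chi$, the mean of $\chi\one_{\mathcal N}$ over the primes is $0$ or $-1/2$. The Selberg--Delange theorem \cite[Theorem 13.2]{Kou} gives $\sum_{d\le Y}\chi(d)\one_{\mathcal N}(d)\ll Y(\log Y)^{-3/2}$.

The Dirichlet series of $\one_{\mathcal N}$ is
\[
\Big(\frac{(1-2^{-s})\zeta(s)}{L(s,\chi_4)}\prod_{p\equiv3\,(4)}(1-p^{-2s})^{-1}\Big)^{1/2}\prod_{p\mid q,\ p\equiv3\,(4)}(1-p^{-s}),
\]
where $\chi_4$ is the nonprincipal character modulo $4$. The same theorem and partial summation therefore give
\[
\sum_{\substack{d\le1/\delta\\ d\in\mathcal N}}\frac{\psi(d)}d\ll1,\qquad\sum_{\substack{d\le1/\delta\\ d\in\mathcal N}}\frac1d=\frac{4K\sqrt L}\pi\prod_{\substack{p\mid q\\ p\equiv3\,(4)}}\Big(1-\frac1p\Big)+O(1).
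\]
Multiply \eqref{Ud} by $\kappa_q/d$ and sum over $d$, using $\kappa_q\sum_{d\in\mathcal N}d^{-2}=1$. The factors at the odd primes dividing $q$ cancel, and we find
\[
\sum_{h\ge1}\fS_{b,c}(h)\varphi(\delta h)=\frac{\sigma_b\sigma_c}\delta\int_0^\infty\varphi-\one_{b=c}\,\sigma_b\varphi(0)\frac{2\sqrt L}{\pi K}+O(1).
\]
The first claim follows from \eqref{zero} and $\sum_b\sigma_b\gamma_b(a)\gamma_b(a')=\one_{a=a'}/\sigma_a-1$. For the second, take $\varphi(u)=(u-\delta)\cdots(u-j\delta)(1-\delta)^{u/\delta-1-j}/j!$. Then $\varphi(\delta h)=B_j(h)$ and $\varphi(0)=\one_{j=0}+O(\delta)$.
\end{proof}

\section{Proof of Theorem \ref{thmA} and Corollary \ref{corB}}\label{s5}

\begin{proof}[Proof of Theorem \ref{thmA}]
Choose $T$ satisfying \eqref{T} for $\delta=\rho(x)$. It then satisfies \eqref{T} for $\delta=\rho(t)$, uniformly for $x\le t\le2x$. Let $N_T(\ba)$ count the $E_n\in(x,2x]$ that begin the pattern $\ba$ and have $E_{n+r-1}-E_n\le T$. Thus
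\[
N_T(\ba)=\sum_{\substack{0=t_1<\dots<t_r\le T\\ t_i\equiv a_i-a_1\,(q)}}\ \sum_{\substack{x<n\le2x\\ n\equiv a_1\,(q)}}\prod_i\one_\bE(n+t_i)\prod_u(1-\one_\bE(n+u)),
\]
where $u$ runs over $[0,t_r]\setminus\{t_1,\dots,t_r\}$.

By the Bonferroni inequalities, $N_T(\ba)$ lies between the two sums obtained by expanding the last product up to the orders $m_0=\lfloor5\log\log x\rfloor$ and $m_0+1$. For large $x$, Conjecture \ref{HL} applies to every term, and $m_0\ge9L$. By \eqref{b}, the secondary terms contribute $\tO(x\rho(x)/\log x)$. By \eqref{c}, the errors contribute $\tO(x\rho(x)^{-\eta}(\log x)^{-1-\eta})$. Together with \eqref{a}, this gives
\[
N_T(\ba)=\int_x^{2x}\rho(t)P(\ba;\rho(t))\,dt+\tO\big(x(\log x)^{-1-\eta/2}\big).
\]

Sum this over $\ba$, use $\sum_\ba P(\ba;\delta)=1$, and compare with \eqref{landau}. The number of $E_n\in(x,2x]$ with $E_{n+r-1}-E_n>T$ is then bounded by the same error term. So we may drop the restriction on the span. Adding dyadic intervals, we obtain
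\begin{equation}\label{sharp}
N(x;q,\ba)=\int_{\sqrt x}^x\rho(t)P(\ba;\rho(t))\,dt+O\big(x(\log x)^{-1-\eta/3}\big).
\end{equation}
The theorem follows from \eqref{P}, Proposition \ref{pairs} and
\begin{equation}\label{Lt}
\log(1/\rho(t))=\tfrac12\log\log t-\log K+O(1/\log t).
\end{equation}
\end{proof}

\begin{proof}[Proof of Corollary \ref{corB}]
Now $\sigma_a=1/q$ and $\fS(\cH;a)=\fS(\cH)/q$, so that
\[
\Psi_{a,b}(h)=\fS(\{0,h\})\,(q\one_{h\equiv b-a}-1).
\]
Define $H$ by $e^{-1/H}=1-\delta$. Then $\log H=L+O(\delta)$ and $(1-\delta)\Delta_0=\sum_h\Psi_{a,b}(h)e^{-h/H}$. This sum is evaluated in \cite[Theorem 1.2]{DDNS}. In our notation, that theorem gives constants $b_j$, depending only on $q$, such that for every $J$
\begin{equation}\label{D0}
K\Delta_0(a,b;\delta)=(1-q\one_{a\equiv b})\Big(\frac2\pi\sqrt L+\sum_{j=1}^Jb_jL^{\frac12-j}\Big)+C_{a,b}+O(L^{-J-\frac12}).
\end{equation}
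Insert this in \eqref{sharp} and expand by \eqref{Lt}. This gives \eqref{DDNS}.

Let $j\ge1$. By Proposition \ref{pairs}, replacing $B_j(h)$ by $(h/H)^je^{-h/H}/j!$ changes $\Delta_j$ by $O(\delta\sqrt L)$. The Mellin transform of the new weight is $H^s\Gamma(j+s)/j!$, and $\Gamma(j)/j!=1/j$. The factorizations in \cite[Section 5]{DDNS} show that $\sum_h\Psi_{a,b}(h)h^{-s}$ has no pole at $s=1$. Near $s=0$ it is the sum of a holomorphic function and
\[
\frac{1-q\one_{a\equiv b}}{K\sqrt\pi}\,s^{-1/2}(1+O(s)).
\]
We integrate along the contour used there. By Hankel's formula, $s^{-1/2}H^s$ contributes $(\log H)^{-1/2}/\Gamma(1/2)$, and so
\[
K\Delta_j(a,b;\delta)=\frac{1-q\one_{a\equiv b}}{j\pi\sqrt L}+O(L^{-3/2}).
\]
The factor $1/\Gamma(1/2)$ is missing from \cite[Proposition 8.1]{DDNS}, which accounts for the correction mentioned in the introduction. The formula for general $r$ now follows from \eqref{sharp}.
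\end{proof}

\section{Proof of Theorem \ref{thmC}}\label{s6}

We prove a substitute for Conjecture \ref{HL} in which the two outer points lie in $\bE$ and the others lie in $\bE_z$. Write $\cL=\log\log x$ and $\chi=\chi_4$, and put $w(n)=0$ for $n\notin\bE$.

\subsection{A shifted convolution}
Let $R(n)$ be the number of representations of $n$ as a sum of two squares. For odd $p$ put $\tau_p(t)=\sum_{0\le j\le v_p(t)}\chi(p)^j$, so that $R(n)=4\prod_{p>2}\tau_p(n)$. The density of the values of $u^2+v^2$ on $\Z_p$ is
\[
R_p=(1-\chi(p)/p)\,\tau_p\quad(p>2),\qquad R_2=2\cdot\one_{S_2}.
\]
Tolev \cite{Tol} proved that, for all $c$, $d\ge1$ and $Y\ge2$,
\begin{equation}\label{tolev}
\sum_{\substack{n\le Y\\ n\equiv c\,(d)}}R(n)=\pi Y\prod_p\int_{c+d\Z_p}R_p(t)\,dt+O\big((d^{1/2}+Y^{1/3})(c,d)^{1/2}(dY)^\varepsilon\big).
\end{equation}
Given $h\ge1$, let $\lambda_p$ be the measure $R_p(t)R_p(t+h)\,dt$ on $\Z_p$. It gives mass $O(1/p)$ to each class modulo $p$. Its total mass is $1+O(1/p)$, and is $1+O(p^{-2})$ when $p\nmid h$. The next lemma is a uniform version of a classical formula of Estermann \cite{Est}.

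\begin{lemma}\label{conv}
Uniformly for $1\le m,h\le x^{1/100}$ and all $c$,
\[
\sum_{\substack{n\le x\\ n\equiv c\,(m)}}R(n)R(n+h)=\pi^2x\prod_p\lambda_p(c+m\Z_p)+O(x^{99/100}).
\]
\end{lemma}

\begin{proof}
Split both sides according to $j=v_2(n+h)$. The values with $2^j>x^{1/50}$ contribute $O(x^{49/50+\varepsilon})$. Fix one of the other values of $j$. Then $R(n+h)$ vanishes unless $n+h\equiv2^j\pmod{2^{j+2}}$. In that case it equals
\[
8\sum_{d\mid n+h,\ 2^jd^2<n+h}\chi(d),
\]
except for the $O(\sqrt x)$ values of $n$ for which $(n+h)/2^j$ is a square.

For each odd $d$, the conditions on $n$ define at most one class modulo $[m,2^{j+2},d]$. This modulus is $O(x^{53/100})$, and its greatest common divisor with the class is at most $2^{j+2}mh$. The errors in \eqref{tolev} therefore total $O(x^{5/6+1/50+\varepsilon})$. Up to $O(hx^\varepsilon)$, the main terms total
\begin{equation}\label{mt}
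8\pi\int_0^{x+h}\sum_{2^jd^2<u}\chi(d)g(d)\,du,\qquad g(d)=g_2\prod_{p>2}g_p(v_p(d)).
\end{equation}
Here $g_p(e)$ is the integral of $R_p$ over the $t\in c+m\Z_p$ with $p^e\mid t+h$. Likewise $g_2$ is the integral of $R_2$ over the $t\in c+m\Z_2$ with $t+h\in2^j(1+4\Z_2)$.

Write $\sum_d\chi(d)g(d)d^{-s}=L(1+s,\chi)\sum_d\alpha(d)d^{-s}$. If $p\nmid2mh$, then $g_p(0)=1$ and $g_p(e)=p^{-e}(1-\chi(p)/p)$ for $e\ge1$. The Euler factor of $\alpha$ at such a prime is $1-p^{-2-s}$. At the other odd primes $g_p(e)\ll(e+1)p^{-e}$. Hence $\sum_d|\alpha(d)|d^{1/2}\ll x^\varepsilon$, and
\[
\sum_{d<Y}\chi(d)g(d)=\frac\pi4\sum_d\alpha(d)+O(x^\varepsilon Y^{-1/2}).
\]
By the definition of $R_p$, we have $\sum_d\alpha(d)=g_2\prod_{p>2}\lambda_p(c+m\Z_p)$. Thus \eqref{mt} equals
\[
2\pi^2x\,g_2\prod_{p>2}\lambda_p(c+m\Z_p)+O(x^{4/5}).
\]
Finally, the sum of $2g_2$ over all $j$ is $\lambda_2(c+m\Z_2)$.
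\end{proof}

\subsection{Sieving the intermediate points}

\begin{lemma}\label{sieve}
Let $\cH\subset[0,\log x]$ have $k\le6\cL$ elements. Then
\begin{equation}\label{unw}
\sum_{\substack{n\le x\\ n\equiv a\,(q)}}\prod_{u\in\cH}\one_{\bE_z}(n+u)=xV(z)^k\fS(\cH;a)+O(xe^{-\cL^3}).
\end{equation}
If $0,h\in\cH$ and $h>0$, then
\begin{equation}\label{wt}
\sum_{\substack{n\le x\\ n\equiv a\,(q)}}w(n)w(n+h)\prod_{u\in\cH}\one_{\bE_z}(n+u)=4xV(z)^k\fS(\cH;a)+O(xe^{-\cL^3}).
\end{equation}
\end{lemma}

\begin{proof}
We begin with \eqref{wt}. Let $\theta_p(t)=0$ unless $t+\cH\subset S_p$. When this inclusion holds, put $\theta_2(t)=1$, and $\theta_p(t)=1/(\tau_p(t)\tau_p(t+h))$ for odd $p$. The summand in \eqref{wt} is
\[
\frac1{16}R(n)R(n+h)\prod_{p\le z}\theta_p(n).
\]
Choose $e_p$ with $z^4<p^{e_p}\le z^5$. Let $\theta_p'(t)=0$ if $p^{e_p}\mid t+u$ for some $u\in\cH$, and let $\theta_p'(t)=\theta_p(t)$ otherwise. Put $\lambda=\prod_{p\le z}\lambda_p$. We have $\sum_{n\le2x}R(n)^4\ll x(\log x)^{15}$ and $\int R_p^4\ll1$. By H\"older's inequality, replacing $\theta_p$ by $\theta'_p$ changes our sum by $O(x/z)$, and changes $\int\one_{t\equiv a\,(q)}\prod_p\theta_p\,d\lambda$ by $O(z^{-1/2})$.

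Let $\nu=\lfloor\cL^3\rfloor$, and let $Z_i$ be the $i$th elementary symmetric function of the numbers $1-\theta_p'\in[0,1]$ with $p\le z$. The Bonferroni inequalities give
\[
\Big|\prod_{p\le z}\theta_p'-\sum_{i\le\nu}(-1)^iZ_i\Big|\le Z_{\nu+1}.
\]
Each $Z_i$ with $i\le\nu+1$ is a sum of at most $z^{\nu+1}$ functions with values in $[0,1]$ and period at most $2z^{5(\nu+1)}$. Both of these numbers are $x^{o(1)}$. So Lemma \ref{conv} evaluates the sum of $R(n)R(n+h)Z_i(n)$ over $n\equiv a\pmod q$ with an error $O(x^{99/100+o(1)})$. The primes above $z$ contribute a factor $1+O(1/z)$ which does not depend on $i$.

For odd $p$, the function $1-\theta_p'$ is supported on at most $k$ classes modulo $p$. Hence $\sum_{p\le z}\int(1-\theta_p')\,d\lambda_p\ll k\cL\ll\cL^2$, and
\[
\int Z_{\nu+1}\,d\lambda\le(\log x)^{O(1)}\frac{O(\cL^2)^{\nu+1}}{(\nu+1)!}\ll e^{-\cL^3}.
\]
Up to $O(xe^{-\cL^3})$, the left side of \eqref{wt} is therefore
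\[
\frac{\pi^2x}{16}\int\one_{t\equiv a\,(q)}\prod_{p\le z}\theta_p\,d\lambda=\frac{\pi^2x}4\prod_{p\le z}\Big(1-\frac{\chi(p)}p\Big)^2V(z)^k\fS_z(\cH;a).
\]
By the prime number theorem modulo $4$, the product is $16/\pi^2+O(e^{-c\sqrt{\log z}})$. Also $V(z)^k\fS_z(\cH;a)\le1$. With \eqref{trunc}, this proves \eqref{wt}.

For \eqref{unw}, use the same argument with $\theta_p(t)=\one_{t+\cH\subset S_p}$ and with Haar measure in place of $\lambda_p$. The count of integers in a progression replaces Lemma \ref{conv}.
\end{proof}

With a single factor $R(n)$, and \eqref{tolev} in place of Lemma \ref{conv}, the same argument gives $\sum_{n\le x}w(n)\sim2V(z)x$. This justifies the normalization of $W$.

\subsection{Completing the proof}
Take $\delta=V(z)\asymp\cL^2/\sqrt{\log x}$, so that $L=\cL/2+O(\log\cL)$. Take $\eta=1/3$, and choose $T$ as in \eqref{T}. For a positive integer $n\in\bE_z$, let $n^+$ be the next integer in $\bE_z$. Since $\bE\subset\bE_z$, the explained pairs are exactly the pairs $n,n^+$ with $w(n)w(n^+)\ne0$.

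Apply the Bonferroni inequalities as in Section \ref{s5}, now to the factors $1-\one_{\bE_z}(n+u)$. There are $e^{O(\cL^2)}$ terms, so the errors in Lemma \ref{sieve} are negligible. From \eqref{wt} and \eqref{a} we get
\begin{equation}\label{short}
\sum_{\substack{n\le x,\ n^+-n\le T\\ n\equiv a,\ n^+\equiv b\,(q)}}w(n)w(n^+)=4x\delta\big(P((a,b);\delta)+\tO(\delta^{4/3})\big).
\end{equation}
The same argument with \eqref{unw} and $q=1$ counts $x\delta(1+\tO(\delta^{4/3}))$ integers $n\le x$ in $\bE_z$ with $n^+-n\le T$. Comparing with the case $k=1$ of \eqref{unw}, we see that only $\tO(x\delta^{7/3})$ of them have $n^+-n>T$.

The function $w$ is multiplicative, and Shiu's bound \cite{Shi} gives
\[
\sum_{n\le3x}w(n)^{32}\ll\frac x{\log x}\exp\Big(\sum_{p\le3x}\frac{w(p)^{32}}p\Big)\lesssim x\delta.
\]
The map $n\mapsto n^+$ is injective, and $n^+\le3x$ because $\bE_z$ contains the squares. By H\"older's inequality, the pairs with $n^+-n>T$ have total weight
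\[
\lesssim(x\delta)^{1/16}(x\delta^{7/3})^{15/16}=x\delta^{9/4}.
\]
Add this to \eqref{short} and multiply by $K^2/(4\delta^2\log x)$. We obtain
\[
N^*(x;q,(a,b))=\sigma_a\sigma_b\frac{K^2x}{\log x}\Big(\frac1\delta+\Delta_0(a,b;\delta)+\tO(\delta^{1/4})\Big).
\]
The case $q=1$ gives $N^*(x)=K^2x(\log x)^{-1}(1/\delta+\tO(\delta^{1/4}))$, which has the stated order. Finally, $\sqrt L=\sqrt{\cL/2}+o(1)$. The formula for general $q$ follows from Proposition \ref{pairs}, and the formula for a prime $q\equiv1\pmod4$ follows from \eqref{D0}. \qed

\end{document}
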